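\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\W}{W_0^{1,p}}
\newcommand{\intO}{\int_\Omega}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}

\title{Short existence proofs for sign-changing solutions\\ of $(p,q)$-Laplace equations with two parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of the theorems of Bobkov and Tanaka on the existence of nodal solutions to the Dirichlet problem for $-\Delta_p u-\Delta_q u=\alpha|u|^{p-2}u+\beta|u|^{q-2}u$. The solution with positive energy and two nodal domains is found by minimizing a weakly lower semicontinuous functional over a weakly compact set. The solution with negative energy comes from a single minimax formula, applied either to the energy or to its truncation at a minimal positive solution. No invariant descending flow is needed, and the original restriction on the position of $\alpha$ in the spectrum of the $p$-Laplacian is dropped.
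\end{abstract}

\section{Introduction}

This note is concerned with sign-changing solutions of the problem
\begin{equation}\label{P}
\tag{$GEV;\alpha,\beta$}
\left\{
\begin{aligned}
-\Delta_p u-\Delta_q u&=\alpha|u|^{p-2}u+\beta|u|^{q-2}u &&\text{in }\Omega,\\
u&=0 &&\text{on }\partial\Omega.
\end{aligned}
\right.
\end{equation}
Here $1<q<p<\infty$, $\alpha,\beta\in\mathbb{R}$, and $\Omega\subset\mathbb{R}^N$, $N\ge1$, is a bounded domain of class $C^2$.

Positive solutions of \eqref{P} were studied in \cite{BT15}, and a nodal solution for $\alpha<\lambda_1(p)$, $\beta>\lambda_2(q)$ was found in \cite{MP}; see the survey \cite{MM}. Bobkov and Tanaka \cite{BT} then determined two large regions of the $(\alpha,\beta)$-plane in which nodal solutions exist, with positive and with negative energy, respectively. The first region is treated there by a compactness analysis on the nodal Nehari set and a deformation argument. The second requires a linking argument, an approximation of resonant values of $\alpha$, and, above all, a descending flow in $C_0^1(\overline\Omega)$ that preserves the cones of positive and negative functions. The later paper \cite{BT24} counts solutions, and refers to \cite{BT} for the existence of nodal ones in these regions. We know of no other proof of the full results.

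Our aim is to prove all three existence theorems of \cite{BT} by short arguments that use no result of that paper. Its nonexistence theorems already have elementary proofs, and we do not return to them.

\subsection{Notations and preliminaries}

We write $\|\cdot\|_r$ for the norm of $L^r(\Omega)$, equip $W_0^{1,r}:=W_0^{1,r}(\Omega)$ with the norm $\|\nabla\cdot\|_r$, and put $u^\pm:=\max\{\pm u,0\}$. The maps $u\mapsto u^\pm$ are continuous in $\W$. Solutions of \eqref{P} are the critical points in $\W$ of the even $C^1$-functional
$$
E:=\frac1pH+\frac1qG,\qquad
H(u):=\|\nabla u\|_p^p-\alpha\|u\|_p^p,\qquad
G(u):=\|\nabla u\|_q^q-\beta\|u\|_q^q .
$$
A solution $u$ is \emph{nodal} if $u^\pm\not\equiv0$, and its \emph{nodal domains} are the components of $\{u\ne0\}$. The functionals $H$, $G$, $E$ are weakly lower semicontinuous on $\W$ (always in the sequential sense). They, and also $E'$, are additive on pairs $u,v$ with $uv=0$ a.e.

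Let $S^k$ be the unit sphere in $\mathbb{R}^{k+1}$. As in \cite{BT}, we use the eigenvalues of $-\Delta_r$ constructed in \cite{DR}:
\begin{equation}\label{lambda}
\lambda_{k+1}(r):=\inf\left\{\max_{z\in S^k}\frac{\|\nabla h(z)\|_r^r}{\|h(z)\|_r^r}:~ h\in C(S^k,W_0^{1,r}\setminus\{0\})\text{ is odd}\right\},\quad k\ge0.
\end{equation}
We denote by $\sigma(-\Delta_p)$ the set of all Dirichlet eigenvalues of $-\Delta_p$, and by $ES(p;\alpha)$ the set of solutions $\varphi\in\W$ of $-\Delta_p\varphi=\alpha|\varphi|^{p-2}\varphi$.

Besides Brouwer's fixed point theorem, we rely on three classical facts.
\begin{itemize}
\item[(F1)] The only eigenvalue of $-\Delta_p$ below $\lambda_2(p)$ is $\lambda_1(p)$. It is simple, with eigenfunction $\varphi_p$. The eigenfunctions of $\lambda_2(p)$ change sign. See \cite{Anane,CFG,DR}.
\item[(F2)] Every solution of \eqref{P} is bounded \cite[Appendix~A]{MMT} and belongs to $C^1(\overline\Omega)$ \cite{L88,L91}. A nontrivial nonnegative solution is positive in $\Omega$ \cite[Theorem~5.3.1]{PS}.
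\item[(F3)] Let $I\in C^1(\W,\mathbb{R})$ be even and satisfy the Palais--Smale condition. If $c\in\mathbb{R}$ is not a critical value of $I$, then for some $\varepsilon>0$ there is an odd continuous map $\eta:\W\to\W$ which sends $\{I\le c+\varepsilon\}$ into $\{I\le c-\varepsilon\}$. See \cite[Theorem~A.4]{Rab}.
\end{itemize}

\subsection{Main results}

We start with positive energy. Set
\begin{gather*}
\B:=\{u\in\W:~u^\pm\not\equiv0,~H(u^+)\le0,~H(u^-)\le0\},\\
\beta_{\mathcal L}(\alpha):=\inf_{u\in\B}\,\min\left\{\frac{\|\nabla u^+\|_q^q}{\|u^+\|_q^q},\frac{\|\nabla u^-\|_q^q}{\|u^-\|_q^q}\right\}.
\end{gather*}
The following statement is \cite[Theorem~1.5]{BT}.

\begin{theorem}\label{thm:pos}
If $\alpha>\lambda_2(p)$ and $\beta<\beta_{\mathcal L}(\alpha)$, then \eqref{P} has a nodal solution $u$ with $E(u)>0$ and exactly two nodal domains.
\end{theorem}

Both results of \cite{BT} on negative energy are special cases of the next theorem.

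\begin{theorem}\label{thm:neg}
Let $k\ge1$, $\alpha<\lambda_{k+1}(p)$, and $\beta>\lambda_{k+1}(q)$. Assume that
\begin{equation}\label{nonres}
G(\varphi)\ne0\quad\text{for all }\varphi\in ES(p;\alpha)\setminus\{0\}.
\end{equation}
Then \eqref{P} has a nodal solution $u$ with $E(u)<0$.
\end{theorem}

To state these cases, put $k_\alpha:=\min\{k\ge1:\alpha<\lambda_{k+1}(p)\}$ and
$$
\beta^*_{\mathcal U}(\alpha):=\sup\left\{\frac{\|\nabla\varphi\|_q^q}{\|\varphi\|_q^q}:~\varphi\in ES(p;\alpha)\setminus\{0\}\right\},\qquad \sup\emptyset:=-\infty.
$$

\begin{corollary}\label{cor}
Problem \eqref{P} has a nodal solution with negative energy if either
\begin{itemize}
\item[\rm(i)] $\alpha\in\mathbb{R}$ and $\beta>\max\{\beta^*_{\mathcal U}(\alpha),\lambda_{k_\alpha+1}(q)\}$, or
\item[\rm(ii)] $\alpha<\lambda_2(p)$, $\beta>\lambda_2(q)$, and $(\alpha,\beta)\ne(\lambda_1(p),\|\nabla\varphi_p\|_q^q/\|\varphi_p\|_q^q)$.
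\end{itemize}
\end{corollary}

Part (i) is \cite[Theorem~1.6]{BT} without its hypothesis $\alpha\in\overline{\mathbb{R}\setminus\sigma(-\Delta_p)}$, and part (ii) is \cite[Theorem~1.7]{BT}.

Let us indicate what is borrowed and where the proofs become shorter. For Theorem~\ref{thm:pos} we obtain the same Nehari minimizer as \cite{BT}. We find it by minimizing $\sup_{t}E(tu^+)+\sup_tE(tu^-)$. This quantity is scale invariant and weakly lower semicontinuous, so blow-up and vanishing of minimizing sequences need not be discussed. Criticality is shown by a fixed point variant of the perturbation argument of Liu, Wang, and Wang \cite{LWW}. The nodal domains are counted with the rescaling and sign reversal of \cite[Lemma~2.17]{BT}, arranged so that its four cases reduce to one inequality.

For Theorem~\ref{thm:neg} we keep the plan of \cite{BT}: find some solution, and truncate the problem if it has constant sign. The first step is a minimax argument in the spirit of Clark \cite{Clark}. It is essentially known, see \cite[Theorem~3.11]{BT} and, under \eqref{nonres} with eigenvalues defined by the genus, \cite[Theorem~1.4]{BT24}. The main saving is in the second step. We truncate at a \emph{minimal} positive solution $w$, which Picone's inequality provides in a few lines. The only nonzero critical points of constant sign are then $\pm w$, and the minimax formula of the first step yields another one. This replaces the descending flow theorem \cite[Theorem~3.13 and Appendix~B]{BT}. (That theorem also covers nonlinearities which are not odd, and we do not reprove it.) Truncation at extremal solutions is a well-known device in other problems, both with the mountain pass theorem \cite{MP,MMP} and with symmetric critical point theory \cite{PRR}.

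Section~\ref{sec:pos} deals with positive energy and Section~\ref{sec:neg} with negative energy. The main results are deduced in Section~\ref{sec:proofs}.

\section{Nodal solutions with positive energy}\label{sec:pos}

In this section $\alpha>\lambda_2(p)$ and $\beta<\beta_{\mathcal L}(\alpha)$. The second assumption is used only through its consequence
\begin{equation}\label{key}
G(u^+)>0\quad\text{and}\quad G(u^-)>0\quad\text{for all }u\in\B.
\end{equation}

\subsection{Preliminary analysis}

For $v\in\W$ define
$$
J(v):=\sup_{t>0}E(tv)=\sup_{t>0}\left(\frac{t^p}{p}H(v)+\frac{t^q}{q}G(v)\right)\in[0,+\infty].
$$
Then $J(sv)=J(v)$ for $s>0$, and $J$ is weakly lower semicontinuous, being a supremum of such functionals. If $H(v)=0<G(v)$, then $J(v)=+\infty$. If $H(v)<0<G(v)$, then the supremum is positive and is attained at
$$
t=\tau(v):=\left(\frac{G(v)}{-H(v)}\right)^{1/(p-q)}.
$$
Put
$$
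m:=\inf_{u\in\B}\big(J(u^+)+J(u^-)\big),\qquad
\M:=\{u\in\B:~H(u^\pm)+G(u^\pm)=0\}.
$$
By \eqref{key}, every $u\in\M$ satisfies $H(u^\pm)<0<G(u^\pm)$ and $\tau(u^\pm)=1$. Hence
\begin{equation}\label{EJ}
E(u)=J(u^+)+J(u^-)\ge m\quad\text{and}\quad E(u)>0\quad\text{for all }u\in\M.
\end{equation}

\subsection{Existence of positive energy nodal solutions}

\begin{lemma}\label{lem:min}
There is $u\in\M$ with $E(u)=m$.
\end{lemma}

\begin{proof}
An eigenfunction $\varphi$ of $\lambda_2(p)$ satisfies $H(\varphi^\pm)=(\lambda_2(p)-\alpha)\|\varphi^\pm\|_p^p<0$ by (F1). Thus $\varphi\in\B$ and $m<+\infty$. Take a minimizing sequence $\{u_n\}\subset\B$ for $m$, scaled so that $\|u_n^\pm\|_p=1$. Then $\|\nabla u_n^\pm\|_p^p\le\alpha$. Along a subsequence, $u_n\to v$ in $L^p(\Omega)$ for some $v\in\W$, and $u_n^\pm\to v^\pm$ in $L^p(\Omega)$ and weakly in $\W$. So $\|v^\pm\|_p=1$, and lower semicontinuity gives $v\in\B$ and $J(v^+)+J(v^-)=m$. As $G(v^\pm)>0$ and $J(v^\pm)<+\infty$, we have $H(v^\pm)<0$. Now take $u:=\tau(v^+)v^+-\tau(v^-)v^-$.
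\end{proof}

\begin{lemma}\label{lem:crit}
Every $u\in\M$ with $E(u)=m$ solves \eqref{P}.
\end{lemma}

\begin{proof}
Suppose that $\langle E'(u),\xi\rangle<0$ for some $\xi\in\W$, and write $v=v(s,t,\varepsilon):=su^+-tu^-+\varepsilon\xi$. By continuity, there is $\delta\in(0,1)$ such that
$$
\langle E'(v),\xi\rangle<0\quad\text{and}\quad H(v^\pm)<0<G(v^\pm)
$$
for all $(s,t)\in Q:=[1-\delta,1+\delta]^2$ and $\varepsilon\in[0,\delta]$. The map
$$
T_\varepsilon(s,t):=\big(s\,\tau(v^+),\,t\,\tau(v^-)\big)
$$
is jointly continuous on $Q\times[0,\delta]$. Since $\tau(su^+)=1/s$ and $\tau(tu^-)=1/t$, we have $T_0\equiv(1,1)$. Therefore $T_\varepsilon(Q)\subset Q$ for some $\varepsilon\in(0,\delta]$, and $T_\varepsilon$ has a fixed point $(s,t)$ by Brouwer's theorem. At this point $\tau(v^\pm)=1$, that is, $v\in\M$. As $E$ strictly decreases along the segment from $su^+-tu^-$ to $v$, \eqref{EJ} gives the contradiction
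\[
m\le E(v)<E(su^+)+E(tu^-)\le J(u^+)+J(u^-)=m.\qedhere
\]
\end{proof}

\subsection{Qualitative properties}

\begin{lemma}\label{lem:two}
Every $u\in\M$ with $E(u)=m$ has exactly two nodal domains.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:crit} and (F2), $u$ is a solution of class $C^1(\overline\Omega)$. Suppose that it has more than two nodal domains. Passing to $-u$ if necessary, we may assume that $\{u>0\}$ is disconnected. Let $D$ be one of its components, and set $a:=u\chi_D$, $b:=u^+-a$. Since $u=0$ on $\partial D$, the functions $a,b$ are Lipschitz and vanish on $\partial\Omega$, so they belong to $\W$. They are nonnegative and nonzero, and $ab=0$. Testing the equation shows that $H+G$ vanishes at each of $a$, $b$, $u^-$. Since $H(a)+H(b)=H(u^+)<0$, we may assume, after interchanging $a$ and $b$ if needed, that $H(a)<0$.

We claim that $H(b+u^-)\le0$. Otherwise, as $H(u^-)<0$, there is $t>1$ with $H(b+tu^-)=H(b)+t^pH(u^-)=0$. Then $a-(b+tu^-)\in\B$, whereas
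$$
G(b+tu^-)=-H(b)-t^qH(u^-)=(t^p-t^q)H(u^-)<0,
$$
contrary to \eqref{key}.

By the claim, $\tilde u:=a-b-u^-$ belongs to $\M$. Also $E(\tilde u)=E(u)=m$, so $\tilde u$ is a solution by Lemma~\ref{lem:crit}. Consequently $2E'(b)=E'(u)-E'(\tilde u)=0$. Thus $b$ is a nontrivial nonnegative solution that vanishes on $\{u<0\}$, which contradicts (F2).
\end{proof}

\section{Nodal solutions with negative energy}\label{sec:neg}

In this section the hypotheses of Theorem~\ref{thm:neg} are in force.

\subsection{Auxiliary results}

Let $\Gamma$ be the set of odd continuous maps $S^k\to\W$. For $I\in C^1(\W,\mathbb{R})$ define
$$
c(I):=\inf_{h\in\Gamma}\,\max_{z\in S^k}I(h(z)).
$$

\begin{lemma}\label{lem:minimax}
If $I$ is even and satisfies the Palais--Smale condition, and $c(I)>-\infty$, then $c(I)$ is a critical value of $I$.
\end{lemma}

\begin{proof}
If not, take $\varepsilon$ and $\eta$ from (F3), and $h\in\Gamma$ with $\max I\circ h\le c(I)+\varepsilon$. Then $\eta\circ h\in\Gamma$ and $\max I\circ\eta\circ h\le c(I)-\varepsilon$, which is impossible.
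\end{proof}

\begin{lemma}\label{lem:test}
There are a finite-dimensional space $V\subset C_0^\infty(\Omega)$ and an odd continuous map $h_0:S^k\to V$ such that $G\circ h_0<0$ on $S^k$. Moreover, $\max_{z\in S^k}E(th_0(z))<0$ for all small $t>0$.
\end{lemma}

\begin{proof}
Since $\beta>\lambda_{k+1}(q)$, there is an odd $h_1\in C(S^k,W_0^{1,q})$ with $G\circ h_1<0$. For some $\varepsilon>0$ we have $G<0$ on the $\varepsilon$-neighborhood in $W_0^{1,q}$ of the compact set $h_1(S^k)$. Cover this set by finitely many open balls of radius $\varepsilon$ with centers in $C_0^\infty(\Omega)$, and let $V$ be the span of the centers. The norm of $W_0^{1,q}$ is strictly convex, so the nearest point projection $\pi$ onto $V$ is single-valued, odd, and continuous. Take $h_0:=\pi\circ h_1$. All norms on $V$ are equivalent, so $h_0\in\Gamma$. The last assertion follows from $q<p$ and the compactness of $S^k$.
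\end{proof}

The next lemma is the usual $(S_+)$-property.

\begin{lemma}\label{lem:comp}
Let $\{u_n\}$ be bounded in $\W$, let $\{g_n\}$ be bounded in $L^{p/(p-1)}(\Omega)$, and let $\theta_n\in[0,1]$. If $-\Delta_pu_n-\theta_n\Delta_qu_n-g_n\to0$ in $(\W)^*$, then a subsequence of $\{u_n\}$ converges in $\W$.
\end{lemma}

\begin{proof}
We may assume that $u_n\to u$ weakly in $\W$ and in $L^p(\Omega)$. Put $A_n:=-\Delta_p-\theta_n\Delta_q$. By H\"older's inequality and the monotonicity of $-\Delta_q$,
$$
0\le\big(\|\nabla u_n\|_p^{p-1}-\|\nabla u\|_p^{p-1}\big)\big(\|\nabla u_n\|_p-\|\nabla u\|_p\big)\le\langle A_nu_n-A_nu,u_n-u\rangle\to0.
$$
So the norms converge, and $u_n\to u$ by uniform convexity.
\end{proof}

\subsection{Existence via minimax arguments}

\begin{proposition}\label{prop:abstract}
Problem \eqref{P} has a solution with negative energy.
\end{proposition}

\begin{proof}
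We apply Lemma~\ref{lem:minimax} to $E$. By Lemma~\ref{lem:test}, $c(E)<0$. By \eqref{lambda}, the image of every $h\in\Gamma$ contains a function $u$ (possibly zero) with $\|\nabla u\|_p^p\ge\lambda_{k+1}(p)\|u\|_p^p$. For such $u$,
$$
E(u)\ge\frac1p\left(1-\frac{\max\{\alpha,0\}}{\lambda_{k+1}(p)}\right)\|\nabla u\|_p^p-C\|\nabla u\|_p^q,
$$
with $C$ independent of $u$. The right-hand side is bounded below, so $c(E)>-\infty$.

It remains to check the Palais--Smale condition. Let $\{E(u_n)\}$ be bounded and $E'(u_n)\to0$. By Lemma~\ref{lem:comp}, it suffices to exclude that $t_n:=\|\nabla u_n\|_p\to\infty$ along a subsequence. In that case $v_n:=u_n/t_n$ satisfies
$$
-\Delta_pv_n-t_n^{q-p}\Delta_qv_n-\alpha|v_n|^{p-2}v_n-\beta t_n^{q-p}|v_n|^{q-2}v_n=t_n^{1-p}E'(u_n)\to0.
$$
By Lemma~\ref{lem:comp}, a subsequence of $\{v_n\}$ converges in $\W$, and its limit $\varphi$ lies in $ES(p;\alpha)\setminus\{0\}$. Since $q>1$,
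$$
\left(\frac1q-\frac1p\right)G(v_n)=t_n^{-q}\left(E(u_n)-\frac1p\langle E'(u_n),u_n\rangle\right)\to0.
$$
Hence $G(\varphi)=0$, contrary to \eqref{nonres}.
\end{proof}

\subsection{Existence via a minimal positive solution}

Write $f(s):=\alpha|s|^{p-2}s+\beta|s|^{q-2}s$. The test function in the next proof is that of Picone's inequality \cite{AH}; see \cite{BF,BT20} for its use with two different exponents.

\begin{lemma}\label{lem:minimal}
If \eqref{P} has a positive solution, then it has a positive solution $w$ such that $0$ and $w$ are the only solutions $u$ with $0\le u\le w$.
\end{lemma}

\begin{proof}
We first show that positive solutions stay away from zero. By Lemma~\ref{lem:test}, we can fix $\psi\in C_0^\infty(\Omega)$ with $G(\psi)<0$. If $u$ is a positive solution, then $\xi:=|\psi|^q/u^{q-1}$ is of class $C^1$ and has compact support. By Young's inequality,
$$
|\nabla u|^{q-2}\nabla u\cdot\nabla\xi\le q\left(\frac{|\psi||\nabla u|}{u}\right)^{q-1}|\nabla\psi|-(q-1)\left(\frac{|\psi||\nabla u|}{u}\right)^{q}\le|\nabla\psi|^q .
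$$
Testing the equation with $\xi$, we therefore get
$$
\intO(\alpha u^{p-q}+\beta)|\psi|^q\,dx\le\intO(|\nabla u|^{p-q}+1)|\nabla\psi|^q\,dx.
$$
By the H\"older and Poincar\'e inequalities, it follows that
\begin{equation}\label{away}
0<-G(\psi)\le C\|\nabla u\|_p^{p-q},
\end{equation}
with $C$ independent of $u$.

Now fix a positive solution $w_0$, and let $\mathcal P$ be the set of positive solutions $u\le w_0$. This set is bounded in $L^\infty(\Omega)$. It is also bounded in $\W$, because $\|\nabla u\|_p^p\le\intO f(u)u\,dx$ on $\mathcal P$. By Lemma~\ref{lem:comp}, every sequence in $\mathcal P$ has a subsequence converging in $\W$ to a solution between $0$ and $w_0$. The limit is nonzero by \eqref{away}, hence positive by (F2). Thus $\mathcal P$ is compact, and we let $w$ minimize $\intO u\,dx$ over $\mathcal P$. Any nontrivial solution $u$ with $0\le u\le w$ lies in $\mathcal P$, so $\intO u\,dx\ge\intO w\,dx$ and $u=w$.
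\end{proof}

\begin{proposition}\label{prop:nodal}
If \eqref{P} has a positive solution, then it has a nodal solution with negative energy.
\end{proposition}

\begin{proof}
Take $w$ from Lemma~\ref{lem:minimal}, and set $g(x,s):=f\big(\max\{-w(x),\min\{s,w(x)\}\}\big)$ and
$$
I(u):=\frac1p\|\nabla u\|_p^p+\frac1q\|\nabla u\|_q^q-\intO\int_0^{u(x)}g(x,s)\,ds\,dx.
$$
The function $g$ is bounded, continuous, and odd in $s$. So $I$ is an even, coercive, weakly lower semicontinuous $C^1$-functional which is bounded below. By Lemma~\ref{lem:comp}, it satisfies the Palais--Smale condition. If $|u|\le w$, then $I(u)=E(u)$ and $I'(u)=E'(u)$.

Let $u$ be a critical point of $I$. Since $g(x,u)=f(w)$ on $\{u>w\}$, testing $I'(u)-E'(w)=0$ with $(u-w)^+$ gives
$$
\sum_{r\in\{p,q\}}\int_{\{u>w\}}\big(|\nabla u|^{r-2}\nabla u-|\nabla w|^{r-2}\nabla w\big)\cdot(\nabla u-\nabla w)\,dx=0.
$$
Hence $\nabla(u-w)^+=0$, that is, $u\le w$. The same applies to $-u$. Thus $|u|\le w$, $u$ solves \eqref{P}, and $E(u)=I(u)$. By the choice of $w$, such a $u$ is nodal unless $u\in\{0,w,-w\}$. It is therefore enough to find a critical point $u\ne\pm w$ of $I$ with $I(u)<0$.

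The functions $h_0(z)$ of Lemma~\ref{lem:test} are uniformly bounded and supported in a fixed compact subset of $\Omega$, on which $w$ has a positive minimum. So for small $t>0$ we have $|th_0(z)|\le w$ for all $z\in S^k$, whence $c(I)<0$. Next, for each $h\in\Gamma$ the odd continuous function $z\mapsto\intO h(z)\,dx$ has a zero on the connected set $S^k$. Consequently,
$$
\min_{\W}I\ \le\ \min\left\{I(u):~u\in\W,~\intO u\,dx=0\right\}\ \le\ c(I)\ <\ 0,
$$
where both minima are attained by coercivity and weak lower semicontinuity.

If $\min I=c(I)$, then $I$ has a global minimizer with zero mean, and this minimizer is not $\pm w$. If $\min I<c(I)$, then these two numbers are distinct negative critical values of $I$, by Lemma~\ref{lem:minimax}. At least one of them differs from $I(w)=I(-w)$. In either case the required critical point exists.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

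\begin{proof}[Proof of Theorem~\ref{thm:pos}]
Take $u$ from Lemma~\ref{lem:min}. It has positive energy by \eqref{EJ}, solves \eqref{P} by Lemma~\ref{lem:crit}, and has exactly two nodal domains by Lemma~\ref{lem:two}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:neg}]
Proposition~\ref{prop:abstract} gives a solution $u$ with $E(u)<0$, so $u\not\equiv0$. If $u$ is not nodal, then $u$ or $-u$ is a positive solution by (F2), and Proposition~\ref{prop:nodal} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
In case (i), $\beta>\beta^*_{\mathcal U}(\alpha)$ implies $G<0$ on $ES(p;\alpha)\setminus\{0\}$, so Theorem~\ref{thm:neg} applies with $k=k_\alpha$. In case (ii), (F1) shows that $ES(p;\alpha)=\{0\}$ unless $\alpha=\lambda_1(p)$. For this value of $\alpha$ we have $ES(p;\alpha)=\mathbb{R}\varphi_p$, and $G(\varphi_p)\ne0$ by assumption. So Theorem~\ref{thm:neg} applies with $k=1$.
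\end{proof}

\end{document}
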